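\documentclass[oneside,abstracton]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\oM}{\operatorname{M}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\DeclareMathOperator{\vol}{vol}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Affine Isoperimetric Inequalities for\\ Moment Bodies of Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $L_p$-moment body operators have $\SL(n)$-covariant analogues with values in every symmetric power of $\R^n$. For $p=2$ we prove their sharp affine isoperimetric inequality in all dimensions and all ranks: centered ellipsoids, and no other sets of the same volume, minimize the determinant of each moment tensor of even rank. This follows from a sharp lower bound for Hankel determinants in several variables. For every $p\ge 1$ we deduce higher rank versions of the Busemann--Petty centroid inequality and of its polar counterpart, up to a factor which depends only on $p$.
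\end{abstract}

\section{Introduction}

A map $\Phi$ from the set $\cK^n$ of convex bodies in $\R^n$ to an abelian semigroup is a valuation if
\[
\Phi(K\cup L)+\Phi(K\cap L)=\Phi K+\Phi L
\]
whenever $K\cup L$ is convex. Since Hadwiger, a reliable way to find the important constructions of convex geometry has been to list the valuations which are compatible with a given group. For the special linear group this leads to the $L_p$-moment body $\oM_pK$, whose support function is given by
\[
h(\oM_pK,u)^p=\int_K|\langle x,u\rangle|^p\,dx,\qquad u\in\R^n .
\]
Building on work of Ludwig \cite{Ludwig} and Haberl \cite{Haberl}, Parapatits \cite{Parapatits} showed that, for $p>1$ and $n\geq3$, the two asymmetric versions of $\oM_p$ and the maps $K\mapsto\pm K$ generate all continuous $\SL(n)$-covariant $L_p$-Minkowski valuations on convex bodies containing the origin.

These operators matter because of the inequalities they satisfy. Let $B_K$ be the centered ball with the same volume as $K$, and let $\oM_p^*K$ be the polar of $\oM_pK$. Then
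\begin{equation}\label{eq:classical}
\vol(\oM_pK)\ge\vol(\oM_pB_K)\qquad\text{and}\qquad\vol(\oM_p^*K)\le\vol(\oM_p^*B_K).
\end{equation}
For $p=2$ both statements reduce to the inequality for the Legendre ellipsoid, which goes back to Blaschke (see \cite{MilmanPajor} and, for recent developments, \cite{LiWanZhang}). The first one is due to Petty \cite{Petty} for $p=1$ and to Lutwak, Yang and Zhang \cite{LYZ2000} in general. The second one is due to Lutwak and Zhang \cite{LutwakZhang}. There are many extensions (see e.g.\ \cite{CampiGronchi,HaberlSchuster,HLPRY,PaourisPivovarov}). They all concern linear functions of a point of $K$.

The classification program has meanwhile left this linear setting. Haberl and Parapatits \cite{HaberlParapatits} characterized the moment tensors $\int_Kx^{\otimes m}\,dx$ of all ranks, and Henkel and Wannerer \cite{HenkelWannerer} found $\SL(n)$-covariant Minkowski valuations with values in the symmetric powers of $\R^n$. The basic operators of this kind are the following. Let $\cH_k$ be the space of homogeneous polynomials of degree $k$ on $\R^n$ and let $N=\binom{n+k-1}{k}$ be its dimension. The \emph{$L_p$-moment body of rank $k$} is the convex body $\oM_{p,k}K$ in the dual space $\cH_k^*=\operatorname{Sym}^k\R^n$ with
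\[
h(\oM_{p,k}K,u)^p=\int_K|u(x)|^p\,dx,\qquad u\in\cH_k .
\]
Its volume is an $\SL(n)$-invariant of $K$, so one can ask whether \eqref{eq:classical} persists. To our knowledge no sharp inequality of this type was known for any $k\ge2$.

For $p=2$ the body $\oM_{2,k}K$ is an ellipsoid. Let $Y_1,\dots,Y_N$ be a basis of $\cH_k$ which is orthonormal for the uniform probability measure on the unit sphere. The squared volume of $\oM_{2,k}K$ is a constant multiple of
\[
D_k(K)=\det\Big(\int_KY_aY_b\,dx\Big)_{a,b=1}^N .
\]
Up to normalization this is the determinant (the catalecticant) of the moment tensor of rank $2k$. It is therefore also an invariant of the ordinary moment body $\oM_{2k}K$. Our first main theorem settles this case completely. We write $\kappa_n$ for the volume of the unit ball $B^n$.

\begin{theorem*}
Let $n\ge2$ and $k\ge1$. Every bounded measurable set $K\subseteq\R^n$ of positive volume satisfies
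\[
D_k(K)^{1/N}\ge\frac{n\kappa_n}{n+2k}\Big(\frac{\vol K}{\kappa_n}\Big)^{(n+2k)/n}.
\]
Equality holds if and only if $K$ differs from a centered ellipsoid by a null set.
\end{theorem*}

The analytic form of this inequality concerns the Hankel determinant
\[
H_k(w)=\det\Big(\int_{\R^d}x^{\alpha+\alpha'}w(x)\,dx\Big)_{|\alpha|,|\alpha'|\le k}
\]
of a nonnegative function $w$. It is our second main theorem.

\begin{theorem*}
Let $d,k\ge1$, $N=\binom{d+k}{k}$ and $q=\frac{d+1}{d+1+2k}$. Among nonzero functions $w\ge0$ on $\R^d$ with finite moments up to order $2k$, the quotient $H_k(w)/\|w\|_q^N$ is minimal precisely for
\[
w(x)=c\,\big(1+\|Ax+b\|^2\big)^{-(d+1+2k)/2},\qquad c>0,\ A\in\GL(d),\ b\in\R^d .
\]
\end{theorem*}

Our third main theorem extends \eqref{eq:classical} to all ranks and all $p$, with a loss which is independent of both the dimension and the rank.

\begin{theorem*}
For every $p\in[1,\infty)$ there is a constant $C_p$ such that
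\[
\frac{\vol(\oM_{p,k}K)^{1/N}}{\vol(\oM_{p,k}B_K)^{1/N}}\ge\frac1{C_p}
\qquad\text{and}\qquad
\frac{\vol(\oM^*_{p,k}K)^{1/N}}{\vol(\oM^*_{p,k}B_K)^{1/N}}\le C_p
\]
for all $n\ge2$, all $k\ge1$ and all $K\in\cK^n$ with nonempty interior.
\end{theorem*}

The factor $C_p$ can be absorbed by dilating $B_K$ by $C_p^{-p/(n+kp)}$, which tends to $1$ as $n+k\to\infty$. In the plane we also obtain the sharp inequality for $\vol(\oM_{1,k}K)$. In the remaining cases with $k\ge2$ and $p\neq2$ we do not know whether $C_p$ can be replaced by $1$.

Further consequences are a sharp moment--entropy inequality for tensors, the fact that ellipsoids minimize all Hankel determinants among symmetric convex bodies of given volume, and a sharp upper bound for the volume of the sublevel set of a sum of squares in terms of the determinant of its Gram matrix. This determinant has served as a heuristic substitute for the volume in optimization (see the discussion in \cite{DabbeneHenrion}). Kozhasov and Lasserre proved sharp \emph{lower} bounds for the same volume in terms of norms of the Gram matrix \cite{KL1}, and our extremal Gram matrices appear in their work on moment matrices \cite{KL2}.

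The usual proofs of \eqref{eq:classical} rest on convexity along shadow systems, for which we see no counterpart when $k\ge2$. We use no symmetrization. Instead we orthogonalize polynomials on parallel lines, which splits $H_k(w)$ into Hankel determinants in one variable less. What remains on each line is a product of partition functions of different particle numbers. We bound all of them with a single monotone transport map, and rotation invariance makes the error terms cancel in the product. The use of transport follows Barthe \cite{Barthe}, and the application of Jensen's inequality to difference quotients is borrowed from the treatment of the logarithmic Hardy--Littlewood--Sobolev inequality by Calvez and Carrillo \cite{CalvezCarrillo}. The orthogonal basis in Lemma~\ref{lem:model} is of a classical type (see \cite{DunklXu}).

\section{Background Material}

For convex bodies we refer to \cite{Schneider}. The uniform probability measure on a unit sphere is denoted by $\sigma$. We use polar coordinates in the form
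\begin{equation}\label{eq:polar}
\int_{\R^n}g\,dx=\frac{n\kappa_n}2\int_{S^{n-1}}\int_\R g(r\theta)\,|r|^{n-1}\,dr\,d\sigma(\theta).
\end{equation}
Let $\Pi_k^d$ be the space of polynomials of degree at most $k$ on $\R^d$ and put $N(d,k)=\dim\Pi_k^d=\binom{d+k}k$. We allow $d=0$, in which case $\R^0$ is a point of measure one. A \emph{$k$-weight} on $\R^d$ is a measurable function $w\ge0$ with
\[
0<\int_{\R^d}(1+\|x\|^2)^k\,w(x)\,dx<\infty .
\]
For such a function, H\"older's inequality shows that $\|w\|_q=(\int w^q)^{1/q}$ is finite for $q=\frac{d+1}{d+1+2k}$.

We start with two elementary lemmas.

\begin{lemma}\label{lem:blocks}
Let $Q$ be a positive definite quadratic form on a finite dimensional space $V_0\oplus\dots\oplus V_k$, and fix a basis in each $V_j$. Let $R_j$ be positive definite quadratic forms on $V_j$ such that
\[
Q(u+v)\ge R_j(u)\qquad\text{for all }u\in V_j,\ v\in V_0\oplus\dots\oplus V_{j-1}.
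\]
Then $\det Q\ge\prod_j\det R_j$. Equality holds if and only if for every $j$ and every $u\in V_j$ there is such a $v$ with $Q(u+v)=R_j(u)$.
\end{lemma}
\begin{proof}
Subtract from each basis vector of $V_j$ its $Q$-orthogonal projection onto $V_0\oplus\dots\oplus V_{j-1}$. This change of basis has determinant one. It makes the matrix of $Q$ block diagonal, and the blocks are the matrices of the forms $Q_j(u)=\min_vQ(u+v)$. Since $Q_j\ge R_j$, we have $\det Q_j\ge\det R_j$, with equality only for $Q_j=R_j$.
\end{proof}

\begin{lemma}\label{lem:bathtub}
Let $s,t>0$ and let $E\subseteq\R$ be bounded and measurable. Then
\[
\frac{s+t}2\int_E|r|^{s+t-1}\,dr\ge\Big(\frac s2\int_E|r|^{s-1}\,dr\Big)^{(s+t)/s},
\]
with equality if and only if $E$ differs from a centered interval by a null set.
\end{lemma}
\begin{proof}
Choose $I=[-R,R]$ with $\int_I|r|^{s-1}dr=\int_E|r|^{s-1}dr$, and integrate the nonnegative function $(|r|^t-R^t)(1_E-1_I)|r|^{s-1}$.
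\end{proof}

Next we recall some standard facts on orthogonal polynomials (see \cite{Szego,Deift}). Let $v$ be a $k$-weight on $\R$, let $\pi_0,\dots,\pi_k$ be its monic orthogonal polynomials and put $h_j=\int\pi_j^2v$. Then $h_j$ is the minimum of $\int\pi^2v$ over all monic polynomials $\pi$ of degree $j$. For $1\le m\le k+1$, Heine's formula states that
\begin{equation}\label{eq:heine}
h_0\cdots h_{m-1}=\frac1{m!}\int_{\R^m}\prod_{a<b}(y_a-y_b)^2\prod_av(y_a)\,dy .
\end{equation}
If the integrand is normalized to a probability density, then each of its one-dimensional marginals equals
\begin{equation}\label{eq:marginal}
\frac1m\sum_{j=0}^{m-1}\frac{\pi_j^2\,v}{h_j}.
\end{equation}

The last two results are needed only for the third main theorem. The first is due to Lewis \cite{Lewis} (see also \cite{SchechtmanZvavitch}).

\begin{lemma}\label{lem:lewis}
Let $1\le p<\infty$. Every $N$-dimensional subspace of an $L_p$-space has a basis $u_1,\dots,u_N$ such that $F=(\sum_au_a^2)^{1/2}$ satisfies $\int_{\{F>0\}}F^{p-2}u_au_b=\delta_{ab}$.
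\end{lemma}

A measure $\mu$ on $S^{N-1}$ is isotropic if $\int\theta_a\theta_b\,d\mu=\delta_{ab}$. Define $Z_p(\mu)\subseteq\R^N$ by $h(Z_p(\mu),y)^p=\int|\langle y,\theta\rangle|^p\,d\mu(\theta)$ and let $Z_p^*(\mu)$ be its polar. Let $B_p^N$ be the unit ball of $\ell_p^N$, let $p'$ be the exponent conjugate to $p$, and put $\alpha_{N,p}^p=N\int_{S^{N-1}}|\theta_1|^p\,d\sigma$. The following inequalities are proved by Lutwak, Yang and Zhang in \cite{LYZ2004}, extending work of Ball and Barthe.

\begin{theorem}\label{thm:LYZ}
If $1\le p<\infty$ and $\mu$ is an even isotropic measure on $S^{N-1}$, then
\[
\vol B_{p'}^N\le\vol Z_p(\mu)\le\kappa_N\alpha_{N,p}^N
\qquad\text{and}\qquad
\kappa_N\alpha_{N,p}^{-N}\le\vol Z_p^*(\mu)\le\vol B_p^N .
\]
\end{theorem}

\section{$\SL(n)$-Covariance}

We give $\cH_k$ the scalar product of $L_2(S^{n-1},\sigma)$. This fixes the volume on $\cH_k$ and on its dual. The \emph{determinant} of a basis of $\cH_k$ is its determinant with respect to $Y_1,\dots,Y_N$. The sum of the squares of an orthonormal basis does not depend on the basis. It is therefore rotation invariant, and integration over the sphere gives
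\begin{equation}\label{eq:sumY}
\sum_{a=1}^NY_a(x)^2=N\|x\|^{2k}.
\end{equation}

Clearly $K\mapsto h(\oM_{p,k}K,\cdot)^p$ is a valuation, and
\[
h(\oM_{p,k}(\phi K),u)=h(\oM_{p,k}K,u\circ\phi)\qquad\text{for }\phi\in\SL(n).
\]
So $\oM_{p,k}$ is an $\SL(n)$-covariant $L_p$-Minkowski valuation. For $\phi\in\GL(n)$, the map $u\mapsto u\circ\phi$ on $\cH_k$ has determinant $(\det\phi)^{kN/n}$, as one sees by triangularizing $\phi$ over $\mathbb C$ and counting exponents of monomials. Hence
\begin{equation}\label{eq:Dcov}
D_k(\phi K)=|\det\phi|^{N(n+2k)/n}D_k(K).
\end{equation}

Let $n=d+1$. The map $u\mapsto u(\cdot,1)$ identifies $\cH_k$ with $\Pi_k^d$. Under this identification the substitution $x\mapsto Ax+b$ acts on $\Pi_k^d$ with determinant $(\det A)^{kN/(d+1)}$. It follows that the quotient
\begin{equation}\label{eq:J}
J_{d,k}(w)=\frac{H_k(w)}{\|w\|_q^{N}},\qquad N=N(d,k),\quad q=\frac{d+1}{d+1+2k},
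\end{equation}
does not change when $w(x)$ is replaced by $c\,w(Ax+b)$.

The extremal weights will be the images under these substitutions of
\[
\omega_{d,k}(x)=(1+\|x\|^2)^{-(d+1+2k)/2}.
\]
Put $c_d=1/\int\omega_{d,0}$. If $g$ is even and homogeneous of degree $-(d+1)$ on $\R^{d+1}\setminus\{o\}$, then central projection gives
\begin{equation}\label{eq:chart}
\int_{S^d}g\,d\sigma=c_d\int_{\R^d}g(x,1)\,dx .
\end{equation}
So the polynomials $c_d^{1/2}\,Y_a(\cdot,1)$ are orthonormal with respect to $\omega_{d,k}$. By \eqref{eq:sumY}, every basis $(P_a)$ of $\Pi_k^d$ which is orthonormal with respect to $\omega_{d,k}$ satisfies
\begin{equation}\label{eq:christoffel}
\sum_aP_a(x)^2=c_d\,N(d,k)\,(1+\|x\|^2)^k .
\end{equation}

Now fix $d,k\ge1$ and write points of $\R^d$ as $x=(z,y)\in\R^{d-1}\times\R$. Let $N$ and $q$ be as in \eqref{eq:J}. For $0\le j\le k$ set
\[
V_j=y^j\,\Pi^{d-1}_{k-j},\qquad N_j=\dim V_j=N(d-1,k-j),\qquad q_j=\frac d{d+2(k-j)} .
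\]
Then $\Pi_k^d=V_0\oplus\dots\oplus V_k$ and $N_0\ge\dots\ge N_k=1$. The number $N_j$ counts the monomials of degree $k$ in $d+1$ variables in which a fixed variable has exponent $j$. By symmetry $\sum_jjN_j=kN/(d+1)$, and therefore
\begin{equation}\label{eq:exponents}
\sum_{j=0}^kN_j=N,\qquad\sum_{j=0}^k\frac{N_j}{q_j}=\frac Nq .
\end{equation}

The following lemma collects what we need to know about $\omega_{d,k}$. Part (b) is the form in which rotation invariance enters the proof.

\begin{lemma}\label{lem:model}
Let $\pi_0,\dots,\pi_k$ be the monic orthogonal polynomials of the weight $v(y)=(1+y^2)^{-(d+1+2k)/2}$, let $\eta_j=\int\pi_j^2v$, and put $r=(1+\|z\|^2)^{1/2}$.

(a) For each $z$, the monic orthogonal polynomials of $\omega_{d,k}(z,\cdot)$ are $r^j\pi_j(y/r)$, and their squared norms are $\eta_j\,\omega_{d-1,k-j}(z)$. Moreover, $r^j\pi_j(y/r)$ is a polynomial of total degree $j$ in $(z,y)$.

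(b) If $f_0$ is the probability density proportional to $(1+y^2)^{-(d+1)/2}$, then
\[
\sum_{j=0}^kN_j\,\frac{\pi_j^2\,v}{\eta_j}=Nf_0 .
\]
\end{lemma}
\begin{proof}
The first claim in (a) follows from $\omega_{d,k}(z,y)=r^{-(d+1+2k)}v(y/r)$. Since $v$ is even, $\pi_j$ has the parity of $j$. So only even powers of $r$ occur in $r^j\pi_j(y/r)$, which gives the second claim.

For each $j$ let $(P_{j,a})_a$ be a basis of $\Pi^{d-1}_{k-j}$ which is orthonormal with respect to $\omega_{d-1,k-j}$. By (a), the $N$ polynomials
\[
\eta_j^{-1/2}\,P_{j,a}(z)\,r^j\pi_j(y/r)
\]
lie in $\Pi^d_k$ and are orthonormal with respect to $\omega_{d,k}$. Sum their squares at $z=0$ and use \eqref{eq:christoffel} in dimensions $d$ and $d-1$. This gives
\[
c_d\,N\,(1+y^2)^k=c_{d-1}\sum_jN_j\,\frac{\pi_j(y)^2}{\eta_j}.
\]
Multiplying by $v$, we see that the left hand side in (b) is proportional to $f_0$. Its integral is $\sum_jN_j=N$.
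\end{proof}

\section{Main Results on Weights}

In this section we prove the second main theorem. We begin with an inequality on the line. It says that a density which is critical for a product of partition functions is a global minimizer.

Fix $k\ge1$, $\beta>0$ and $s\ge1$. Put $\gamma=\beta k/(2s)$ and let $f_0$ be the probability density proportional to $(1+y^2)^{-s}$. For a probability density $f$ on $\R$ and $1\le m\le k+1$ define
\[
Z_m(f)=\int_{\R^m}\prod_{a<b}|y_a-y_b|^\beta\prod_af(y_a)^{1+\gamma}\,dy .
\]
Denote the integrand for $f=f_0$ by $W_m$. Since $(y_a-y_b)^2\le(1+y_a^2)(1+y_b^2)$, we have $W_m\le C\prod_af_0(y_a)$ for some constant $C$. Let $\E_m$ be the expectation with respect to the probability density $W_m/Z_m(f_0)$, and let $\rho_m$ be the sum of its $m$ one-dimensional marginals.

\begin{lemma}\label{lem:line}
Let $\mu_1,\dots,\mu_{k+1}\ge0$ with $\mu_{k+1}>0$, put $\nu=\sum_mm\mu_m$, and assume that
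\begin{equation}\label{eq:critical}
\sum_m\mu_m\rho_m=\nu f_0 .
\end{equation}
Then every probability density $f$ with $\int f^{1+\gamma}f_0^{-\gamma}<\infty$ satisfies
\[
\prod_mZ_m(f)^{\mu_m}\ge\prod_mZ_m(f_0)^{\mu_m}.
\]
Equality holds if and only if $f(y)=af_0(ay+b)$ almost everywhere for some $a>0$ and $b\in\R$.
\end{lemma}
\begin{proof}
For a locally integrable function $g$ and $y\neq y'$, let $g[y,y']$ be the mean value of $g$ on the interval between $y$ and $y'$.

\noindent\textbf{1. An Identity: }
We claim that
\begin{equation}\label{eq:loop}
\beta\sum_m\mu_m\,\E_m\sum_{a<b}g[y_a,y_b]=\gamma\nu\int gf_0
\end{equation}
whenever $\int|g|f_0<\infty$, and that the terms on the left with $\mu_m>0$ converge absolutely. By Tonelli's theorem, for $g\ge0$ the left hand side has the form $\int g\lambda$ with a fixed integrable function $\lambda\ge0$. We have to show that $\lambda=\gamma\nu f_0$. So it is enough to consider continuous $g$ with compact support.

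Let $\xi$ be a primitive of such a $g$. It is bounded. The function $\xi(y_a)W_m$ is locally absolutely continuous in $y_a$ and tends to zero as $|y_a|\to\infty$. Its derivative in $y_a$ is
\[
\Big(g(y_a)+(1+\gamma)\,\xi(y_a)\frac{f_0'(y_a)}{f_0(y_a)}+\beta\sum_{b\ne a}\frac{\xi(y_a)}{y_a-y_b}\Big)W_m .
\]
This is integrable on $\R^m$, because $f_0'/f_0$ is bounded and $\beta>0$. Hence its integral vanishes. Summing over $a$ yields
\[
\beta\,\E_m\sum_{a<b}g[y_a,y_b]=-\int\Big(g+(1+\gamma)\,\xi\,\frac{f_0'}{f_0}\Big)\rho_m .
\]
Multiply by $\mu_m$, sum over $m$ and use \eqref{eq:critical}. The right hand side becomes
\[
-\nu\int\big(gf_0+(1+\gamma)\,\xi f_0'\big)=\gamma\nu\int gf_0 ,
\]
which proves the claim.

\noindent\textbf{2. Transport: }
Let $F$ and $F_0$ be the distribution functions of $f$ and $f_0$, and set $T(y)=\inf\{t:F(t)\ge F_0(y)\}$. The map $T$ is increasing, it pushes $f_0\,dy$ forward to $f\,dy$, and $F\circ T=F_0$. Since $f_0>0$, preimages of null sets under $T$ are null sets. So the chain rule gives
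\[
f(T(y))\,T'(y)=f_0(y)\qquad\text{for almost every }y .
\]
In particular $g=\log T'=\log f_0-\log f\circ T$ is defined almost everywhere.

We check that $\int|g|f_0<\infty$. Put $\varphi=f/f_0$, so that $\int\varphi^{1+\gamma}f_0<\infty$. Then $\int\varphi|\log\varphi|f_0<\infty$. H\"older's inequality gives $\int\varphi|\log f_0|f_0<\infty$, since $\log f_0$ has finite moments of all orders with respect to $f_0$. Hence $\int f|\log f|<\infty$, and the claim follows.

For $y<y'$, the monotonicity of $T$ and Jensen's inequality give
\begin{equation}\label{eq:quotient}
T(y')-T(y)\ge\int_y^{y'}e^{g}\ge(y'-y)\,e^{g[y,y']}.
\end{equation}

\noindent\textbf{3. The Inequality: }
Put $X_m=\beta\sum_{a<b}g[y_a,y_b]-\gamma\sum_ag(y_a)$. By Step 2,
\begin{equation}\label{eq:Zlower}
Z_m(f)=\int_{\R^m}\prod_{a<b}|T(y_a)-T(y_b)|^\beta\prod_af_0(y_a)^{1+\gamma}e^{-\gamma g(y_a)}\,dy\ge Z_m(f_0)\,\E_me^{X_m}.
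\end{equation}
By \eqref{eq:critical} and \eqref{eq:loop}, the variable $X_m$ is integrable whenever $\mu_m>0$, and $\sum_m\mu_m\E_mX_m=0$. Jensen's inequality now gives
\[
\sum_m\mu_m\log\frac{Z_m(f)}{Z_m(f_0)}\ge\sum_m\mu_m\E_mX_m=0 .
\]

\noindent\textbf{4. Equality: }
If $f(y)=af_0(ay+b)$, then $T$ is affine, each $X_m$ is constant, and all the estimates are equalities. Conversely, equality in the lemma implies equality in \eqref{eq:Zlower} for $m=k+1\ge2$. Then both inequalities in \eqref{eq:quotient} are equalities for almost all pairs $y<y'$. For such a pair $T$ is absolutely continuous on $[y,y']$ and $g$ is constant almost everywhere on $[y,y']$. So $T$ is affine.
\end{proof}

We can now prove the second main theorem.

\begin{theorem}\label{thm:hankel}
Let $d,k\ge0$. Every $k$-weight $w$ on $\R^d$ satisfies $J_{d,k}(w)\ge J_{d,k}(\omega_{d,k})$. For $k\ge1$ equality holds if and only if
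\begin{equation}\label{eq:extremal}
w(x)=c\,\big(1+\|Ax+b\|^2\big)^{-(d+1+2k)/2}
\end{equation}
almost everywhere, with $c>0$, $A\in\GL(d)$ and $b\in\R^d$.
\end{theorem}
\begin{proof}
The weights \eqref{eq:extremal} give equality by the invariance of $J_{d,k}$. For the rest we use induction on $d$, for all $k$ simultaneously. If $d=0$ or $k=0$, then $J_{d,k}=1$ and there is nothing to prove. Let $d,k\ge1$ and use the notation of \eqref{eq:exponents}. The letters $C_1,C_2,C_3$ denote positive constants which depend only on $d$ and $k$.

Write $w_z=w(z,\cdot)$. For almost every $z$, the function $w_z$ either vanishes almost everywhere or is a $k$-weight on $\R$. For $0\le j\le k$ let $h_j(z)$ be the minimum of $\int\pi^2w_z$ over all monic polynomials $\pi$ of degree $j$. These functions are measurable by \eqref{eq:heine}. They are positive exactly where $w_z$ is nonzero. Since $h_j(z)\le\int y^{2j}w_z(y)\,dy$, the function $h_j$ is a $(k-j)$-weight on $\R^{d-1}$.

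\noindent\textbf{1. Splitting the Determinant: }
Let $P\in\Pi^{d-1}_{k-j}$ and $S\in V_0\oplus\dots\oplus V_{j-1}$. For fixed $z$, the function $y^jP(z)+S(z,y)$ is a polynomial in $y$ of degree at most $j$, whose coefficient of $y^j$ is $P(z)$. Therefore
\begin{equation}\label{eq:fibre}
\int_{\R^d}(y^jP+S)^2\,w\ge\int_{\R^{d-1}}P^2\,h_j .
\end{equation}
Lemma~\ref{lem:blocks} gives
\begin{equation}\label{eq:step1}
H_k(w)\ge\prod_{j=0}^kH_{k-j}(h_j).
\end{equation}

\noindent\textbf{2. Induction: }
The exponent which belongs to dimension $d-1$ and degree $k-j$ is $q_j$. By the induction hypothesis,
\begin{equation}\label{eq:step2}
\prod_{j=0}^kH_{k-j}(h_j)\ge C_1\prod_{j=0}^k\Big(\int h_j^{q_j}\Big)^{N_j/q_j},
\qquad C_1=\prod_jJ_{d-1,k-j}(\omega_{d-1,k-j}).
\end{equation}
By \eqref{eq:exponents} the positive numbers $qN_j/(q_jN)$ add up to one. So H\"older's inequality gives
\begin{equation}\label{eq:holder}
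\prod_{j=0}^k\Big(\int h_j^{q_j}\Big)^{N_j/q_j}\ge\bigg(\int\Big(\prod_{j=0}^kh_j(z)^{N_j}\Big)^{q/N}dz\bigg)^{N/q}.
\end{equation}

\noindent\textbf{3. The Estimate on a Line: }
We apply Lemma~\ref{lem:line} with
\[
\beta=2,\qquad s=\frac{d+1}2,\qquad\mu_m=N_{m-1}-N_m\quad(1\le m\le k+1),
\]
where $N_{k+1}=0$. Then $1+\gamma=1/q$, $\mu_m\ge0$, $\mu_{k+1}=1$, $\sum_{m>j}\mu_m=N_j$ and $\nu=N$. The function $f_0^{1+\gamma}$ is proportional to the weight $v$ of Lemma~\ref{lem:model}. By \eqref{eq:marginal} and Lemma~\ref{lem:model}(b),
\[
\sum_m\mu_m\rho_m=\sum_m\mu_m\sum_{j<m}\frac{\pi_j^2v}{\eta_j}=\sum_jN_j\frac{\pi_j^2v}{\eta_j}=Nf_0 .
\]
So \eqref{eq:critical} holds.

Let $w_z$ be a $k$-weight, and put $I(z)=\int w_z^q$ and $f=w_z^q/I(z)$. The function $f^{1+\gamma}f_0^{-\gamma}$ is proportional to $(1+y^2)^kw_z$, so it is integrable. By \eqref{eq:heine},
\[
\prod_{j=0}^kh_j(z)^{N_j}=\prod_{m=1}^{k+1}\big(h_0(z)\cdots h_{m-1}(z)\big)^{\mu_m}=I(z)^{N/q}\prod_{m=1}^{k+1}\Big(\frac{Z_m(f)}{m!}\Big)^{\mu_m}.
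\]
Hence Lemma~\ref{lem:line} yields
\begin{equation}\label{eq:step3}
\Big(\prod_{j=0}^kh_j(z)^{N_j}\Big)^{q/N}\ge C_2\int_\R w(z,y)^q\,dy ,
\end{equation}
with equality if and only if $w_z$ is a multiple of an affine image of $v$. If $w_z$ vanishes, then both sides of \eqref{eq:step3} are zero. Combining \eqref{eq:step1}--\eqref{eq:step3} we get
\[
J_{d,k}(w)\ge C_3=C_1C_2^{N/q}.
\]

\noindent\textbf{4. The Constant: }
Let $w=\omega_{d,k}$. By Lemma~\ref{lem:model}(a), the polynomial $P(z)\,r^j\pi_j(y/r)$ has the form $y^jP+S$ and gives equality in \eqref{eq:fibre}. So \eqref{eq:step1} is an equality. Since $h_j=\eta_j\,\omega_{d-1,k-j}$, so is \eqref{eq:step2}. All the functions $h_j^{q_j}$ are proportional to $\omega_{d-1,0}$, which gives equality in \eqref{eq:holder}. Finally each $w_z$ is a multiple of a dilate of $v$, so \eqref{eq:step3} is an equality. Thus $C_3=J_{d,k}(\omega_{d,k})$.

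\noindent\textbf{5. Equality: }
Suppose that $J_{d,k}(w)=C_3$. Then \eqref{eq:step1}--\eqref{eq:holder} are equalities, and so is \eqref{eq:step3} for almost every $z$. In the following, all identities hold almost everywhere, and $\sim$ means equality up to a positive constant factor.

The induction hypothesis for $j=0$ gives $h_0\sim Q^{-(d+2k)/2}$, where $Q(z)=1+\|A'z+b'\|^2$ with $A'\in\GL(d-1)$. Equality in H\"older's inequality gives $h_1^{q_1}\sim h_0^{q_0}$, that is, $h_1\sim Q^{-(d+2k-2)/2}$. Equality in \eqref{eq:step3} gives
\[
w(z,y)=a(z)\,v\Big(\frac{y-\ell(z)}{t(z)}\Big)
\]
for some functions $a,t>0$ and $\ell$. It follows that $h_0=\eta_0\,at$ and $h_1=\eta_1\,at^3$. Therefore $t^2\sim Q$ and $a\sim t^{-(d+1+2k)}$, so that
\[
w(z,y)\sim\big(c'\,Q(z)+(y-\ell(z))^2\big)^{-(d+1+2k)/2}
\]
for some $c'>0$.

It remains to show that $\ell$ is affine. For $d=1$ it is a constant, so let $d\ge2$. For $P\in\Pi^{d-1}_{k-1}$ and $S\in V_0=\Pi_k^{d-1}$ we have
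\[
\int_\R(yP+S)^2\,w_z\,dy=P^2h_1+(\ell P+S)^2h_0 .
\]
By Lemma~\ref{lem:blocks}, equality in \eqref{eq:step1} means that for every $P$ some $S$ gives equality in \eqref{eq:fibre} with $j=1$. Hence $\ell P\in\Pi^{d-1}_k$ for all $P\in\Pi^{d-1}_{k-1}$. The choice $P=1$ shows that $\ell$ is a polynomial, and the choice $P=z_1^{k-1}$ shows that its degree is at most one. So $w$ has the form \eqref{eq:extremal}.
\end{proof}

On the sphere the constant becomes $1$.

\begin{corollary}\label{cor:sphere}
Let $n\ge2$, $k\ge1$ and $q=n/(n+2k)$. If $w\ge0$ is an even function on $S^{n-1}$ with $0<\int w\,d\sigma<\infty$, then
\[
\det\Big(\int_{S^{n-1}}Y_aY_b\,w\,d\sigma\Big)^{1/N}\ge\Big(\int_{S^{n-1}}w^q\,d\sigma\Big)^{1/q}.
\]
Equality holds if and only if $w=Q^{-(n+2k)/2}$ almost everywhere for a positive definite quadratic form $Q$.
\end{corollary}
\begin{proof}
Extend $w$ to a function which is homogeneous of degree $-(n+2k)$, and put $\tilde w(x)=w(x,1)$ for $x\in\R^{n-1}$. By \eqref{eq:chart}, $\tilde w$ is a $k$-weight, and the quotient of the two sides is a constant multiple of $J_{n-1,k}(\tilde w)^{1/N}$. For $w=1$ this quotient is $1$ and $\tilde w=\omega_{n-1,k}$. The functions $c\,(1+\|Ax+b\|^2)$ are exactly the functions $Q(x,1)$ with $Q$ positive definite. Now apply Theorem~\ref{thm:hankel}.
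\end{proof}

\begin{remark}
For $n=2$ the determinant in Corollary~\ref{cor:sphere} is a Toeplitz determinant of order $k+1$. Szeg\H{o}'s classical lower bound for its $(k+1)$-st root is the geometric mean of $w$. The corollary replaces it by the larger mean of order $1/(k+1)$.
\end{remark}

\section{Main Results on $\cK^n$}

We now turn to the geometric inequalities. Throughout this section $n\ge2$ and $k\ge1$. We start with the first main theorem, for which convexity is not needed.

\begin{theorem}\label{thm:main}
If $K\subseteq\R^n$ is bounded and measurable with $\vol K>0$, then
\[
D_k(K)^{1/N}\ge\frac{n\kappa_n}{n+2k}\Big(\frac{\vol K}{\kappa_n}\Big)^{(n+2k)/n},
\]
with equality if and only if $K$ differs from a centered ellipsoid by a null set.
\end{theorem}
\begin{proof}
For $\theta\in S^{n-1}$ put $E_\theta=\{r\in\R:r\theta\in K\}$ and
\[
w(\theta)=\frac{n+2k}2\int_{E_\theta}|r|^{n+2k-1}\,dr,\qquad a(\theta)=\frac n2\int_{E_\theta}|r|^{n-1}\,dr .
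\]
Both functions are even. By \eqref{eq:polar},
\[
\int_KY_aY_b\,dx=\frac{n\kappa_n}{n+2k}\int_{S^{n-1}}Y_aY_b\,w\,d\sigma
\qquad\text{and}\qquad
\vol K=\kappa_n\int_{S^{n-1}}a\,d\sigma .
\]
Lemma~\ref{lem:bathtub} gives $w^q\ge a$, where $q=n/(n+2k)$. So the inequality follows from Corollary~\ref{cor:sphere}.

If equality holds, then $w=Q^{-(n+2k)/2}$ and, up to a null set, almost every $E_\theta$ is a centered interval. This interval must be $\{r:r^2Q(\theta)\le1\}$. So $K$ differs from $\{Q\le1\}$ by a null set. Conversely, equality holds for $B^n$, and by \eqref{eq:Dcov} for all centered ellipsoids.
\end{proof}

The dual form of Theorem~\ref{thm:main} is a volume bound for sums of squares.

\begin{corollary}\label{cor:sos}
If $u_1,\dots,u_N$ is a basis of $\cH_k$ with determinant $\pm1$, then
\[
\vol\big\{x\in\R^n:u_1(x)^2+\dots+u_N(x)^2\le N\big\}\le\kappa_n .
\]
Equality holds if and only if $u_1\circ\phi,\dots,u_N\circ\phi$ is orthonormal for some $\phi\in\SL(n)$.
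\end{corollary}
\begin{proof}
The form $G=\frac1N\sum_au_a^2$ vanishes only at the origin, so $L=\{G\le1\}$ is bounded. The matrix $(\int_Lu_au_b)$ has determinant $D_k(L)$. The inequality between the arithmetic and geometric means and polar coordinates give
\[
D_k(L)^{1/N}\le\int_LG\,dx=\frac n{n+2k}\vol L .
\]
Together with Theorem~\ref{thm:main} this yields $\vol L\le\kappa_n$.

If equality holds, then $L=\phi B^n$ with $\phi\in\SL(n)$, and $(\int_Lu_au_b)$ is a multiple of the identity. So the polynomials $u_a\circ\phi$ are orthogonal and have equal norms. Since their determinant is $\pm1$, they are orthonormal. The converse follows from \eqref{eq:sumY}.
\end{proof}

A first application is a moment--entropy inequality for tensors.

\begin{corollary}
Let $X$ be a random vector in $\R^n$ with density $f$, finite entropy $h=-\int f\log f$ and $\E\|X\|^{2k}<\infty$. Then
\[
\det\big(\E\,Y_a(X)Y_b(X)\big)^{1/N}\ge\frac n{2ke}\bigg(\frac{e^{h}}{\kappa_n\,\Gamma(1+\frac n{2k})}\bigg)^{2k/n}.
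\]
Equality holds if $f(x)$ is proportional to $\exp(-\|\phi x\|^{2k})$ with $\phi\in\GL(n)$.
\end{corollary}
\begin{proof}
Denote the left hand side by $m$. Choose a basis $(u_a)$ of determinant $\pm1$ with $\E\,u_a(X)u_b(X)=m\,\delta_{ab}$, and put $G=\frac1N\sum_au_a^2$. For $t>0$, Jensen's inequality and Corollary~\ref{cor:sos} give
\[
h\le t\,\E\,G(X)+\log\int e^{-tG}\le tm+\log\Big(\kappa_n\,\Gamma\big(1+\tfrac n{2k}\big)\,t^{-n/(2k)}\Big).
\]
Now take $t=n/(2km)$. Both sides of the assertion transform in the same way under $\GL(n)$. So for the last claim we may assume that $\phi$ is the identity. Then $t=1$, we can take $G=\|\cdot\|^{2k}$, and both estimates are equalities.
\end{proof}

Next we prove the third main theorem, with explicit constants. They are equal to $1$ for $p=2$.

\begin{theorem}\label{thm:allp}
Let $1\le p<\infty$ and let $K\in\cK^n$ have nonempty interior. Then
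\[
\frac{\vol(\oM_{p,k}K)}{\vol(\oM_{p,k}B_K)}\ge\frac{\vol B_{p'}^N}{\kappa_N\,\alpha_{N,p}^N}
\qquad\text{and}\qquad
\frac{\vol(\oM^*_{p,k}K)}{\vol(\oM^*_{p,k}B_K)}\le\frac{\alpha_{N,p}^N\vol B_p^N}{\kappa_N}.
\]
The $N$-th roots of both right hand sides lie between positive constants which depend only on $p$.
\end{theorem}
\begin{proof}
\textbf{1. Reduction to Isotropic Measures: }
Apply Lemma~\ref{lem:lewis} to $\cH_k\subseteq L_p(K)$. Let $u_1,\dots,u_N$ be the resulting basis, let $F=(\sum_au_a^2)^{1/2}$, and write the absolute value of the determinant of this basis as $t^N$. Note that $\int_KF^p=N$. Let $\mu$ be the even part of the image of the measure $F^p\,dx$ on $K$ under the map $(u_1,\dots,u_N)/F$. Then $\mu$ is isotropic and
\[
\int_K\Big|\sum_ay_au_a\Big|^p\,dx=\int_{S^{N-1}}|\langle y,\theta\rangle|^p\,d\mu(\theta),\qquad y\in\R^N .
\]
Hence
\begin{equation}\label{eq:lewisvol}
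\vol(\oM_{p,k}K)=t^{-N}\vol Z_p(\mu)\qquad\text{and}\qquad\vol(\oM^*_{p,k}K)=t^N\vol Z_p^*(\mu).
\end{equation}

For the ball $B_K$, put $F_0(x)=\sqrt N\|x\|^k$ and define $t_0$ by $\int_{B_K}(t_0F_0)^p=N$. By \eqref{eq:sumY} and polar coordinates, the basis $t_0Y_1,\dots,t_0Y_N$ has the property in Lemma~\ref{lem:lewis}. So \eqref{eq:lewisvol} holds for $B_K$ with $t_0$ and some even isotropic measure $\mu_0$.

\noindent\textbf{2. Comparison: }
By Corollary~\ref{cor:sos} and homogeneity, $\vol\{F\le\tau\}\le\vol\{tF_0\le\tau\}$ for all $\tau>0$. The sets on the right are centered balls. Therefore
\[
\vol\big(K\cap\{F>\tau\}\big)\ge\max\big(0,\vol K-\vol\{tF_0\le\tau\}\big)=\vol\big(B_K\cap\{tF_0>\tau\}\big).
\]
Integrating against $p\tau^{p-1}d\tau$ gives $N=\int_KF^p\ge\int_{B_K}(tF_0)^p$, that is, $t\le t_0$. The two inequalities now follow from \eqref{eq:lewisvol} and Theorem~\ref{thm:LYZ}, applied to $\mu$ and to $\mu_0$.

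\noindent\textbf{3. Constants: }
We have
\[
\vol B_r^N=\frac{\big(2\,\Gamma(1+\frac1r)\big)^N}{\Gamma(1+\frac Nr)}
\qquad\text{and}\qquad
\alpha_{N,p}^p=\frac{N\,\Gamma(\frac N2)\,\Gamma(\frac{p+1}2)}{\sqrt\pi\,\Gamma(\frac{N+p}2)} .
\]
By Stirling's formula, $N^{1/r}(\vol B_r^N)^{1/N}$ and $N^{1/2-1/p}\alpha_{N,p}$ have positive finite limits as $N\to\infty$. Taking $r=p$, $r=p'$ and $r=2$, we see that the powers of $N$ cancel in both bounds.
\end{proof}

So far only polynomials of one fixed degree were involved. For symmetric bodies we can treat all degrees up to $k$ at once. The quantity $H_k(1_K)$ is invariant under all volume preserving affine maps. For $k=1$ and $\vol K=1$ it is the $2n$-th power of the isotropic constant.

\begin{theorem}\label{thm:symmetric}
If $K\in\cK^n$ is origin-symmetric with nonempty interior, then $H_k(1_K)\ge H_k(1_{B_K})$. Equality holds if and only if $K$ is an ellipsoid.
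\end{theorem}
\begin{proof}
For $0\le m\le k$ let $\lambda_m>0$ be the minimum of
\[
\int_{-1}^1\big(r^m+b_{m+1}r^{m+1}+\dots+b_kr^k\big)^2|r|^{n-1}\,dr
\]
over all real coefficients $b_i$. The minimizing polynomial is unique, so it has the form $r^m\tau_m(r^2)$ with a polynomial $\tau_m$ satisfying $\tau_m(0)=1$.

Let $u\in\cH_m$ and $S\in\cH_{m+1}\oplus\dots\oplus\cH_k$. Every line through the origin meets $K$ in a centered interval. Rescaling these intervals to $[-1,1]$ in \eqref{eq:polar} gives
\[
\int_K(u+S)^2\,dx\ge\frac{n+2m}2\,\lambda_m\int_Ku^2\,dx .
\]
For $K=RB^n$ equality is attained by $u+S=u(x)\,\tau_m(\|x\|^2/R^2)$. We apply Lemma~\ref{lem:blocks} to the decomposition $\Pi_k^n=\cH_k\oplus\dots\oplus\cH_0$ and obtain
\[
H_k(1_K)\ge C\,\vol K\prod_{m=1}^kD_m(K),
\]
where $C>0$ depends only on $n$ and $k$, with equality for centered balls. Theorem~\ref{thm:main} now gives the inequality, and shows that only ellipsoids can give equality. They do so by affine invariance.
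\end{proof}

We do not know whether the symmetry assumption in Theorem~\ref{thm:symmetric} can be dropped.

Finally we consider the plane. Here Lemma~\ref{lem:line} applies with an arbitrary exponent $\beta$.

\begin{theorem}\label{thm:plane}
Let $\beta>0$. Among bounded measurable sets $K\subseteq\R^2$ of given positive area, the integral
\[
I(K)=\int_{K^{k+1}}\prod_{a<b}|\det(x_a,x_b)|^\beta\,dx_1\cdots dx_{k+1}
\]
is minimal precisely for the sets which differ from a centered ellipse by a null set. The same is true for $\vol(\oM_{1,k}K)$.
\end{theorem}
\begin{proof}
Use Lemma~\ref{lem:line} with $s=1$, $\gamma=\beta k/2$, $\mu_{k+1}=1$ and $\mu_m=0$ for $m\le k$. The substitution $y_a=\tan t_a$ turns $W_{k+1}\,dy$ into a multiple of $\prod_{a<b}|\sin(t_a-t_b)|^\beta\,dt$ on $(\R/\pi\mathbb Z)^{k+1}$. This measure is invariant under a common shift of all the $t_a$, so its marginals are uniform. This is \eqref{eq:critical}.

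We may assume that $K$ has area one. Write $x=r\,(y,1)$, so that $dx=|r|\,dr\,dy$ and $\det(x_a,x_b)=r_ar_b(y_a-y_b)$. Put $E_y=\{r:r\,(y,1)\in K\}$ and $f(y)=\int_{E_y}|r|\,dr$. Then $f$ is a probability density, and it is bounded by a multiple of $f_0$. Lemma~\ref{lem:bathtub} gives
\[
\int_{E_y}|r|^{1+\beta k}\,dr\ge\frac{f(y)^{1+\gamma}}{1+\gamma}.
\]
Hence
\[
(1+\gamma)^{k+1}I(K)\ge Z_{k+1}(f)\ge Z_{k+1}(f_0).
\]
Equality holds if and only if $f$ is an affine image of $f_0$ and, up to null sets, $E_y=\{r:r^2\le f(y)\}$ for almost every $y$. In this case $1/f$ is a quadratic polynomial without real zeros. So these conditions describe exactly the centered ellipses of area one.

The body $\oM_{1,k}K$ is a zonoid, and $N=k+1$. The volume formula for zonoids (see \cite{Schneider}) gives
\[
\vol(\oM_{1,k}K)=\frac{2^N}{N!}\int_{K^N}\big|\det\big(Y_a(x_b)\big)_{a,b}\big|\,dx_1\cdots dx_N .
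\]
By Vandermonde's formula this is a constant multiple of $I(K)$ with $\beta=1$.
\end{proof}

\end{document}
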